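\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[High frequency stability with partial data]{A short proof of high
frequency stability for the Schr\"odinger inverse problem with partial
impedance data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krupchyk and Uhlmann proved that a potential known near the boundary is stably
determined, at high frequencies, by the Robin--to--Dirichlet map observed on
any open part of the boundary. We give a short self-contained proof of their
theorem. The step from partial to full data is made by taking imaginary parts
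in Green's formula, and the only Carleman estimate needed is the classical one
for compactly supported functions. The argument uses no resolvent bound and no
connectedness of the region where the potential is known.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $\Omega$ is a bounded connected open subset of $\R^n$, $n\ge 3$,
with smooth boundary and inner unit normal $\nu$, and $\Gamma$ is a non-empty
open subset of $\p\Omega$. For a frequency $k\ge1$ and a real potential
$q\in L^\infty(\Omega)$, put $L_q=-\Delta-k^2+q$. Each $f\in L^2(\p\Omega)$
gives rise to exactly one $u\in H^1(\Omega)$ with
\begin{equation}
\label{eq_imp}
L_qu=0\quad\text{in }\Omega,\qquad (\p_\nu-ik)u=f\quad\text{on }\p\Omega,
\end{equation}
see Appendix \ref{app_direct}. The inverse problem asks for $q$, given the
partial Robin--to--Dirichlet map $\Lambda_q^\Gamma(k):f\mapsto u|_\Gamma$.

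For the Dirichlet--to--Neumann map on the whole boundary, uniqueness is due to
Sylvester--Uhlmann \cite{SU} and logarithmic stability to Alessandrini
\cite{Al}; the improvement of stability with the frequency is studied in
\cite{INUW}. When the potential is known near the boundary, Ammari--Uhlmann
\cite{AU} showed that an arbitrary $\Gamma$ suffices, and stability estimates
followed in \cite{Fa}, \cite{BJ}, \cite{RS}. Krupchyk--Uhlmann \cite{KU}
obtained an estimate for $\Lambda_q^\Gamma(k)$ valid at all frequencies
$k\ge 1$. Their proof glues the boundary Carleman estimates of
Fursikov--Imanuvilov \cite{FI} and Lebeau--Robbiano \cite{LR}, and uses the
sharp resolvent bound of Baskin--Spence--Wunsch \cite{BSW}.

The closest later works that we know are those of
Garc\'ia-Ferrero--R\"uland--Zato\'n \cite{GRZ}, Choulli \cite{Ch} and
Choulli--Takase \cite{CT}, the last two of which include impedance conditions;
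see also \cite{ZY}. In \cite{GRZ}, \cite{Ch}, \cite{CT} the frequency is
removed by adding a variable, and known theorems on propagation of smallness
are combined with a resolvent bound. The region where the potentials agree is
assumed there to be connected.

Our purpose is to prove the main theorem of \cite{KU} without any of these
tools. We obtain it in the following form.

\begin{thm}
\label{thm_main}
Let $M>0$ and let $\omega_0\subset\Omega$ be a neighborhood of $\p\Omega$.
There is $C>0$, depending only on $\Omega$, $\Gamma$, $\omega_0$ and $M$, with
the following property. Suppose that $q_1,q_2\in L^\infty(\Omega;\R)$ agree in
$\omega_0$, that $\|q_j\|_{L^\infty(\Omega)}\le M$, and that $k\ge1$ and
$0<\delta<1$ satisfy
\[
\|\Lambda_{q_1}^\Gamma(k)-\Lambda_{q_2}^\Gamma(k)\|_{L^2(\p\Omega)\to
L^2(\Gamma)}\le\delta .
\]
Then
\begin{equation}
\label{eq_main}
\|q_1-q_2\|_{H^{-1}(\Omega)}\le e^{Ck}\delta^{\frac12}
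+\frac{C}{(k+\log\frac1\delta)^{\frac2n}}.
\end{equation}
\end{thm}

\textbf{Remark 1.} In \cite[Theorem 1.2]{KU}, $\delta<1/e$ is the larger
operator norm from $L^2(\p\Omega)$ to $H^1(\Gamma)$, and the exponent is
$\frac{2}{n+2}$ in place of $\frac2n$. Theorem \ref{thm_main} therefore
contains that result. The exponent $\frac2n$ already appears in \cite{GRZ}. A
dilation of $\Omega$ replaces the range $k\ge1$ by $k\ge k_0$ for any fixed
$k_0>0$.

\textbf{Remark 2.} As in the statement in \cite{KU}, neither $\p\Omega$ nor
$\omega_0$ is required to be connected. The weight used in
\cite[Section 3]{KU} is positive in $\omega_0$, vanishes on
$\p\omega_0\setminus\Gamma$ and has no critical point, so it exists only if
every component of $\omega_0$ reaches $\Gamma$. The proof below has no such
restriction.

For exact data, the same argument needs no information near the boundary.

\begin{thm}
\label{thm_unique}
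If $q_1,q_2\in L^\infty(\Omega;\R)$ and
$\Lambda_{q_1}^\Gamma(k)=\Lambda_{q_2}^\Gamma(k)$ for one $k\ge1$, then
$q_1=q_2$.
\end{thm}

This by-product depends on the imaginary coefficient in the boundary
condition. It makes no claim about partial Dirichlet--to--Neumann maps.

We now explain the idea and the layout of the paper. Since the potentials are
real, it is enough to probe with real solutions. The difference $w$ of two
solutions with the same Robin data then satisfies $L_qw=F$ with $F$ real, and
$(\p_\nu-ik)w=0$. For \emph{every real} solution $v$ of $L_qv=F$, Green's
formula gives
\begin{equation}
\label{eq_key}
k\int_{\p\Omega}|w|^2\,dS=-\Im\int_{\p\Omega}w\,(\p_\nu-ik)v\,dS.
\end{equation}
No boundary condition is imposed on $v$, and we use this freedom to make $v$
exponentially small near $\p\Omega\setminus\Gamma$. Then \eqref{eq_key} bounds
$w$ on all of $\p\Omega$ by $w$ on $\Gamma$, up to a small error. No interior
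bound on $w$ is needed, because the right hand side involves only its trace.

Section \ref{sec_carleman} contains one Carleman estimate and the dual
solvability statement, which supplies both $v$ and the complex geometric optics
solutions. In Section \ref{sec_consequences} we construct $v$ and prove
\eqref{eq_key}. The two theorems are proved in Section \ref{sec_proof}. We take
for granted only textbook facts: basic Hilbert space theory, Plancherel's
formula, the trace and Rellich theorems, and interior regularity for $\Delta$.

Most ingredients are classical. The Carleman estimate with a convexified weight
is H\"ormander's \cite[Chapter VIII]{Ho}. Linear weights, and the construction
of complex geometric optics solutions by duality, are as in \cite{BU},
\cite{KSU}. Moving a weight by a diffeomorphism is a device from \cite{FI}, and
our construction of $v$ is akin to the quantitative Runge approximation of
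\cite{RS}, \cite{GRZ}. The final Fourier argument is that of \cite{Al},
\cite{INUW}, \cite{KU}. The identity \eqref{eq_key} rests on conservation of
energy flux, as does the optical theorem; related identities are applied to a
different inverse problem in \cite{AHN}. What we have not found in the
literature is its use to pass from partial to full data.

\section{Carleman estimates for compactly supported functions}
\label{sec_carleman}

From now on, potentials are real, bounded by $M$, and extended by zero outside
$\Omega$. Constants may depend on $M$ and on the sets and weights involved, but
never on $k$, on the large parameter $\tau$, or on the individual potential.

Let $U\subset\R^n$ be bounded and open. We use two kinds of weights:
\begin{itemize}
\item[(a)] $\varphi(x)=\mu\cdot x$ with $|\mu|=1$;
\item[(b)] $\varphi=e^{\gamma\psi}$, where $\psi\in C^\infty(\R^n;\R)$ has no
critical point in $\overline U$, and $\gamma>0$ is a sufficiently large
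constant determined by $\psi$ and $U$.
\end{itemize}

\begin{prop}
\label{prop_carleman}
For $\varphi$ as in \emph{(a)} or \emph{(b)} there are $C>0$ and
$\tau_0\ge1$, independent of $\mu$, such that for $k\ge1$, $\tau\ge\tau_0k$
and $u\in C_0^\infty(U;\R)$,
\[
\tau\|e^{\tau\varphi}u\|_{L^2(U)}\le C\|e^{\tau\varphi}L_qu\|_{L^2(U)}.
\]
\end{prop}

\begin{proof}
We may take $q=0$, since the term $qu$ is absorbed by increasing $\tau_0$. With
$z=e^{\tau\varphi}u$ we have $-e^{\tau\varphi}L_0u=Sz+Az$, where
\[
S=\Delta+W,\qquad W=\tau^2|\nabla\varphi|^2+k^2,\qquad
A=-\tau(2\nabla\varphi\cdot\nabla+\Delta\varphi).
\]
Integration by parts gives, with norms and scalar products in $L^2(U)$,
\begin{equation}
\label{eq_cross}
\begin{aligned}
2(Wz,Az)&=4\tau^3\int(\varphi''\nabla\varphi\cdot\nabla\varphi)\,z^2\,dx,\\
2(\Delta z,Az)&=4\tau\int\varphi''\nabla z\cdot\nabla z\,dx
-\tau\int(\Delta^2\varphi)z^2\,dx .
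\end{aligned}
\end{equation}
In case (a) both expressions vanish. Hence
$\|Sz+Az\|\ge\|Az\|=2\tau\|\mu\cdot\nabla z\|$, and Poincar\'e's inequality in
the direction $\mu$ gives the result.

In case (b), fix $m>0$ and then $\gamma$ so that $\psi''\ge-m$ and
$\gamma|\nabla\psi|^2\ge4m$ on $\overline U$. Put $b=m\gamma\varphi$. From
$\varphi''=\gamma^2\varphi\,\nabla\psi\otimes\nabla\psi+\gamma\varphi\psi''$
we get
\[
\varphi''\ge-b,\qquad
\varphi''\nabla\varphi\cdot\nabla\varphi\ge3b|\nabla\varphi|^2 .
\]
Insert these bounds in \eqref{eq_cross} and use
\[
\int b|\nabla z|^2dx=-(Sz,bz)+\int\big(bW+\tfrac12\Delta b\big)z^2dx.
\]
The outcome is
\[
\|Sz+Az\|^2\ge\|Sz\|^2+4\tau(Sz,bz)
+4\tau\int b\big(2\tau^2|\nabla\varphi|^2-k^2\big)z^2dx-C\tau\|z\|^2 .
\]
The first two terms on the right add up to at least $-4\tau^2\|bz\|^2$. As $b$
and $|\nabla\varphi|$ have positive lower bounds on $\overline U$, the right
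hand side is at least $\tau^3\|z\|^2/C$ for $\tau\ge\tau_0k$ with $\tau_0$
large.
\end{proof}

\begin{cor}
\label{cor_solve}
For $\varphi$, $k$, $\tau$ as above and $F\in L^2(U)$, the equation $L_qv=F$ in
$U$ has a solution $v\in L^2(U)$, real if $F$ is real, such that
\[
\tau\|e^{-\tau\varphi}v\|_{L^2(U)}\le C\|e^{-\tau\varphi}F\|_{L^2(U)}.
\]
\end{cor}

\begin{proof}
Treating real and imaginary parts separately, we may assume $F$ real. By
Proposition \ref{prop_carleman}, the functional
$e^{\tau\varphi}L_qu\mapsto\int Fu\,dx$, $u\in C_0^\infty(U;\R)$, is well
defined on a subspace of $L^2(U;\R)$ and has norm at most
$C\tau^{-1}\|e^{-\tau\varphi}F\|_{L^2(U)}$. Represent it by $g\in L^2(U;\R)$ of
the same norm, and take $v=e^{\tau\varphi}g$.
\end{proof}

If $V$ is open and $v,\Delta v\in L^2(V)$, then $v\in H^2_{\mathrm{loc}}(V)$,
and $\|v\|_{H^2(V')}\le C(\|v\|_{L^2(V)}+\|\Delta v\|_{L^2(V)})$ for
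$V'\subset\subset V$. With the trace theorem, this shows that
\begin{equation}
\label{eq_trace}
\|(\p_\nu-ik)v\|_{L^2(\Sigma)}\le
Ck^3\big(\|v\|_{L^2(V)}+\|L_qv\|_{L^2(V)}\big)
\end{equation}
whenever $\Sigma\subset\p\Omega$ is compact and $V$ is a neighborhood of
$\Sigma$ in $\R^n$.

\section{Consequences of the Carleman estimate and of Green's formula}
\label{sec_consequences}

Let $K\subset\Omega$ be compact. We first construct the function $v$ for
\eqref{eq_key}.

\begin{prop}
\label{prop_v}
There are $C,\alpha,\beta>0$ and $\tau_0\ge1$ such that for $k\ge1$,
$\tau\ge\tau_0k$ and every real $F\in L^2(\Omega)$ supported in $K$, one can
find a real $v\in H^2(\Omega)$ with $L_qv=F$ and
\begin{equation}
\label{eq_v}
\begin{aligned}
\|(\p_\nu-ik)v\|_{L^2(\p\Omega\setminus\Gamma)}&\le
Ce^{-\alpha\tau}\|F\|_{L^2(\Omega)},\\
\|(\p_\nu-ik)v\|_{L^2(\p\Omega)}&\le Ce^{\beta\tau}\|F\|_{L^2(\Omega)}.
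\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Choose $p\notin\overline\Omega$ close to a point of $\Gamma$, and
$\varepsilon>0$, so that $\psi_0(x)=\varepsilon^2-|x-p|^2$ is negative on
$\p\Omega\setminus\Gamma$ and positive at some $x_1\in\Omega$. Let $U$ be a
bounded open neighborhood of $\overline\Omega$ with $p\notin\overline U$.

For any $x_0\in\Omega$ there is a diffeomorphism $\Phi$ of $\R^n$ which fixes
all points outside $\Omega$ and sends $x_0$ to $x_1$. Indeed, join $x_0$ to
$x_1$ by a polygonal line in $\Omega$. For each of its segments $[y,y']$, the
time one flow of the field $\chi(x)(y'-y)$, with $\chi\in C_0^\infty(\Omega)$
equal to $1$ on the segment, sends $y$ to $y'$. Let $\Phi$ be the composition
of these flows.

The function $\psi=\psi_0\circ\Phi$ has $p$ as its only critical point. It is
negative on $\p\Omega\setminus\Gamma$ and positive on a closed ball
$D\subset\Omega$ centered at $x_0$. Finitely many such balls cover $K$.
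Splitting $F$ by characteristic functions and adding the resulting solutions,
we may assume that $F$ is supported in a single ball $D$.

Let $\varphi=e^{\gamma\psi}$ be as in (b), and choose $\alpha>0$ with
$\varphi\ge1+2\alpha$ on $D$. Corollary \ref{cor_solve} gives a real solution
of $L_qv=F$ in $U$ with
\[
\|e^{-\tau\varphi}v\|_{L^2(U)}\le Ce^{-(1+2\alpha)\tau}\|F\|_{L^2(\Omega)},
\]
and $v\in H^2(\Omega)$ by interior regularity. On the neighborhood
$V=\{x\in U:\varphi(x)<1\}$ of $\p\Omega\setminus\Gamma$ we have $F=0$.
Moreover,
\[
\|v\|_{L^2(V)}\le Ce^{-2\alpha\tau}\|F\|_{L^2(\Omega)},\qquad
\|v\|_{L^2(U)}\le Ce^{\tau\sup_U\varphi}\|F\|_{L^2(\Omega)}.
\]
Apply \eqref{eq_trace} in $V$ and in $U$. Since
$k^3\le\tau^3\le Ce^{\alpha\tau}$, we obtain \eqref{eq_v} with
$\beta=\alpha+\sup_U\varphi$.
\end{proof}

Next, let $F\in L^2(\Omega)$ and let $w\in H^1(\Omega)$ solve
\begin{equation}
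\label{eq_w}
L_qw=F\quad\text{in }\Omega,\qquad(\p_\nu-ik)w=0\quad\text{on }\p\Omega.
\end{equation}
By definition, this means that for all $v\in H^1(\Omega)$,
\begin{equation}
\label{eq_weak}
\int_\Omega\big(\nabla w\cdot\nabla v+(q-k^2)wv\big)dx
+ik\int_{\p\Omega}wv\,dS=\int_\Omega Fv\,dx.
\end{equation}
Taking $v=\overline w$ gives the flux identity
\begin{equation}
\label{eq_flux}
k\|w\|_{L^2(\p\Omega)}^2=\Im\int_\Omega F\overline w\,dx.
\end{equation}
For $v\in H^2(\Omega)$, one integration by parts gives Green's formula
\begin{equation}
\label{eq_green}
\int_\Omega(wL_qv-Fv)\,dx=\int_{\p\Omega}w\,(\p_\nu-ik)v\,dS.
\end{equation}

\begin{prop}
\label{prop_full}
Let $\alpha$, $\beta$, $\tau_0$ be as in Proposition \ref{prop_v}. If $w$
solves \eqref{eq_w} with $F$ real and supported in $K$, then for $k\ge1$ and
$\tau\ge\tau_0k$,
\begin{equation}
\label{eq_full}
\|w\|_{L^2(\p\Omega)}\le Ce^{-\alpha\tau}\|F\|_{L^2(\Omega)}
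+e^{(\alpha+\beta)\tau}\|w\|_{L^2(\Gamma)}.
\end{equation}
\end{prop}

\begin{proof}
Use the function $v$ of Proposition \ref{prop_v} in \eqref{eq_green}. As $F$
and $v$ are real, the imaginary part of the left hand side is
$\Im\int_\Omega Fw\,dx$, which equals $-k\|w\|_{L^2(\p\Omega)}^2$ by
\eqref{eq_flux}. This is \eqref{eq_key}. Split the integral on the right of
\eqref{eq_key} over $\p\Omega\setminus\Gamma$ and $\Gamma$. By \eqref{eq_v},
\[
\|w\|_{L^2(\p\Omega)}^2\le Ce^{-\alpha\tau}\|F\|_{L^2(\Omega)}
\big(\|w\|_{L^2(\p\Omega)}+e^{(\alpha+\beta)\tau}\|w\|_{L^2(\Gamma)}\big).
\]
If the second term in the parentheses is the larger one, \eqref{eq_full} holds
trivially. Otherwise, divide by $\|w\|_{L^2(\p\Omega)}$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

Put $Q=q_1-q_2$. It is supported in the compact set
$K=\overline{\Omega\setminus\omega_0}\subset\Omega$. Fix a ball
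$B=\{|x|<R\}$ containing $\overline\Omega$. Let $\tau_0$ be large enough for
Proposition \ref{prop_full} and for Corollary \ref{cor_solve} with linear
weights on $B$.

Let $u_j\in L^2(B)$ solve $L_{q_j}u_j=0$ in $B$, $j=1,2$, so that
$u_j\in H^2(\Omega)$. We claim that for $\tau\ge\tau_0k$,
\begin{equation}
\label{eq_product}
\bigg|\int_\Omega Qu_1u_2\,dx\bigg|\le
Ck^6\big(e^{-\alpha\tau}+e^{(\alpha+\beta)\tau}\delta\big)
\|u_1\|_{L^2(B)}\|u_2\|_{L^2(B)}.
\end{equation}
Since $\Re u_2$ and $\Im u_2$ are also solutions, we may assume $u_2$ real. Let
$u$ solve \eqref{eq_imp} with $q=q_1$ and $f=(\p_\nu-ik)u_2$. Then $w=u-u_2$
solves \eqref{eq_w} with $q=q_1$ and the real source $F=-Qu_2$, and
\[
w|_\Gamma=\big(\Lambda_{q_1}^\Gamma(k)-\Lambda_{q_2}^\Gamma(k)\big)f.
\]
By \eqref{eq_trace} we have
$\|w\|_{L^2(\Gamma)}\le Ck^3\delta\|u_2\|_{L^2(B)}$, so \eqref{eq_full} yields
\[
\|w\|_{L^2(\p\Omega)}\le
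Ck^3\big(e^{-\alpha\tau}+e^{(\alpha+\beta)\tau}\delta\big)\|u_2\|_{L^2(B)}.
\]
Green's formula \eqref{eq_green} with $v=u_1$ reads
\begin{equation}
\label{eq_aless}
\int_\Omega Qu_1u_2\,dx=\int_{\p\Omega}w\,(\p_\nu-ik)u_1\,dS,
\end{equation}
and \eqref{eq_trace} applied to $u_1$ gives \eqref{eq_product}.

We now choose $u_1$ and $u_2$. Given $a\ge\tau_0k$ and $\xi\in\R^n$ with
$|\xi|\le2a$, take orthonormal vectors $\mu_1,\mu_2$ orthogonal to $\xi$, which
is possible as $n\ge3$. Set
\[
\zeta_j=-\frac\xi2+(-1)^j\bigg(\sqrt{k^2+a^2-\frac{|\xi|^2}{4}}\;\mu_1
+ia\mu_2\bigg),\qquad j=1,2.
\]
Then $\zeta_j\cdot\zeta_j=k^2$, $\zeta_1+\zeta_2=-\xi$, and
$|e^{i\zeta_j\cdot x}|=e^{a\varphi_j(x)}$ for a weight $\varphi_j$ of type (a).
Solve $L_{q_j}v_j=-q_je^{i\zeta_j\cdot x}$ in $B$ by Corollary \ref{cor_solve},
with weight $\varphi_j$ and parameter $a$. This produces solutions
\[
u_j=e^{i\zeta_j\cdot x}+v_j=e^{i\zeta_j\cdot x}(1+r_j),\qquad
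\|r_j\|_{L^2(B)}\le C/a,
\]
of $L_{q_j}u_j=0$. In particular $\|u_j\|_{L^2(B)}\le Ce^{Ra}$, and the Fourier
transform of $Q$ satisfies
\begin{equation}
\label{eq_fourier}
\bigg|\widehat Q(\xi)-\int_\Omega Qu_1u_2\,dx\bigg|\le\frac Ca .
\end{equation}
Apply \eqref{eq_product} with $\tau=\lambda a$, where
$\lambda=\max\{1,(2R+1)/\alpha\}$. Since $k\le a$ and $a^6e^{-a}\le C/a$, there
is a constant $N>0$ such that
\[
|\widehat Q(\xi)|\le C\big(a^{-1}+e^{Na}\delta\big),\qquad|\xi|\le2a.
\]
Use this bound for $|\xi|\le\rho:=a^{2/n}$, and Plancherel's formula for
$|\xi|>\rho$. We get
\[
\|Q\|_{H^{-1}(\Omega)}^2\le
C\int_{\R^n}\frac{|\widehat Q(\xi)|^2}{1+|\xi|^2}\,d\xi
\le C\rho^{n-2}\big(a^{-1}+e^{Na}\delta\big)^2+C\rho^{-2},
\]
and hence
\[
\|Q\|_{H^{-1}(\Omega)}\le C\big(a^{-\frac2n}+e^{(N+1)a}\delta\big),
\qquad a\ge\tau_0k.
\]
The choice $a=\tau_0k+\frac{1}{2(N+1)}\log\frac1\delta$ gives \eqref{eq_main}.
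\qed

\medskip

\textbf{Proof of Theorem \ref{thm_unique}.} Let $u_2$ be real and define $w$
and $F=-Qu_2$ as above. Now $w|_\Gamma=0$, but $F$ need not vanish near
$\p\Omega$. For any compact $K\subset\Omega$, apply Proposition \ref{prop_v} to
$1_KF$ and take imaginary parts in \eqref{eq_green}. This gives
$\Im\int_KFw\,dx=\mathcal O(e^{-\alpha\tau})$ as $\tau\to\infty$, so this
quantity is zero. Exhausting $\Omega$ by compact sets and using
\eqref{eq_flux}, we find $w|_{\p\Omega}=0$. By \eqref{eq_aless} and linearity,
$\int_\Omega Qu_1u_2\,dx=0$ for all solutions $u_1,u_2$ in $B$. Letting
$a\to\infty$ in \eqref{eq_fourier} shows that $Q=0$. \qed

\appendix

\section{Solvability of the impedance problem}
\label{app_direct}

The weak form of \eqref{eq_imp} is \eqref{eq_weak} with $u$ in place of $w$ and
right hand side $-\int_{\p\Omega}fv\,dS$. The maps $H^1(\Omega)\to L^2(\Omega)$
and $H^1(\Omega)\to L^2(\p\Omega)$ are compact, so the Fredholm alternative
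reduces existence to uniqueness. If $w$ solves \eqref{eq_w} with $F=0$, then
$w|_{\p\Omega}=0$ by \eqref{eq_flux}. Corollary \ref{cor_solve}, applied in a
ball containing $\overline\Omega$, gives $v\in H^2(\Omega)$ with
$L_qv=\overline w$ in $\Omega$. Then \eqref{eq_green} says that
$\|w\|_{L^2(\Omega)}^2=0$.

\end{document}
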